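\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theoremmain}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\FP{\operatorname{FP}}
\newcommand\C{\mathcal C}
\newcommand\Z{\mathcal Z}
\newcommand\G{\mathcal G}
\newcommand\Sd{\mathcal S}
\newcommand\one{\mathbf 1}
\newcommand\p{\mathfrak p}

\begin{document}

\title{On the Dimensions of Simple Semisimple Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dimensions of simple semisimple Hopf algebras in characteristic zero form a set of lower density at least $1/6$ and upper density less than $1/4$. Almost all of them are multiples of $4$, and we determine the decay rate of the proportion of the others.
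\end{abstract}

\maketitle

\section*{Introduction and Main Results}

Let $k$ be an algebraically closed field of characteristic zero. A Hopf algebra $H\neq k$ is \emph{simple} if its only normal Hopf subalgebras are $k$ and $H$. Every semisimple Hopf algebra is built from simple ones by extensions, so a classification by dimension starts with the following problem.

\begin{question}\label{que}
Which integers belong to the set $\Sd$ of dimensions of simple semisimple Hopf algebras?
\end{question}

For finite groups the corresponding set is thin. The orders of simple groups have density zero \cite{Do}, and by the Feit--Thompson theorem the composite ones are multiples of $4$. Answering a question of Montgomery, Natale proved that in dimension less than $60$ the only nontrivial simple semisimple Hopf algebra is a twist of a group of order $36$ \cite{N}; she treated dimension $60$ in \cite{N60}. The example in dimension $36$ belongs to a family of Galindo and Natale, of dimension $q^2pr$, where $p,q,r$ are primes and $p\equiv r\equiv1\bmod q$ \cite{GN}. In particular, $\Sd$ contains odd composite numbers.

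In larger dimensions, the main published structure theorems are those of Etingof, Nikshych and Ostrik for $p^aq^b$ and $pqr$ \cite{ENO11}. These dimensions form a set of density zero. Our results concern almost all dimensions, and they assume nothing about $H$ beyond semisimplicity.

Our main result is the following. Put
$$c=2e^{-\gamma}\prod_{q>2}\Bigl(1-\frac1{(q-1)^2}\Bigr)=0.741\ldots,$$
where $q$ runs over the odd primes and $\gamma$ is Euler's constant.

\begin{theoremmain}\label{main}
The set $\Sd$ has lower density at least $1/6$ and upper density less than $1/4$. More precisely:

(i) The number of $n\le x$ in $\Sd$ which are not divisible by $4$ is
$$x\exp\Bigl(-(c+o(1))\frac{\log\log x}{\log\log\log x}\Bigr).$$
The same formula holds for the number of odd $n\le x$ in $\Sd$.

(ii) Let $a\geq2$ be even. Then $2^am\in\Sd$ for every odd $m$ with at least $a$ prime factors, counted with multiplicity.

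(iii) Let $a$ be odd. Among the integers $2^am$ such that $m$ has no prime factor $\le y$, the upper relative density of $\Sd$ tends to $0$ as $y\to\infty$.
\end{theoremmain}

Thus dimension $36$, the single exception in \cite{N}, begins a family of positive density. For a typical integer without small odd prime factors, Question \ref{que} is decided by whether the exponent of $2$ is positive and even.

To prove (iii) we show that, in most dimensions, a finite group accounts for all but a bounded part of the representation category.

\begin{theoremmain}\label{bounded}
For every $\varepsilon>0$ there are a number $B$ and a set of integers $n$, of lower density at least $1-\varepsilon$, with the following property. Every integral fusion category of dimension $n$, in particular $\Rep H$ for every semisimple Hopf algebra $H$ of dimension $n$, is Morita equivalent to a group-graded extension of a fusion category of dimension at most $B$.
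\end{theoremmain}

Both theorems rest on a substitute for Sylow's congruence.

\begin{theoremmain}\label{sylow}
Let $\C$ be an integral fusion category of dimension $n$, and let the prime $p$ divide $n$ exactly once. Then the Drinfeld center of $\C$ has a simple object $Y\ne\one$, whose image in $\C$ contains $\one$, and whose dimension divides $n/p$ and is congruent modulo $p$ to a divisor $e$ of $p-1$.
\end{theoremmain}

For $\C=\Rep G$, one takes for $Y$ a conjugacy class of elements of order $p$. Its size is $e=[N_G(P):C_G(P)]$ times the number of Sylow $p$-subgroups $P$.

We do not obtain a complete answer to Question \ref{que}. In particular, we do not prove that $\Sd$ has a density: the integers $2^am$ with $a\ge3$ odd and $m$ divisible by small primes remain undecided.

Theorem \ref{sylow} is proved in Section \ref{once}. It adapts Brauer's theory of blocks of defect one \cite{Br} to the Grothendieck ring, using the class equation of Kac and Zhu in the form given by Ostrik \cite{O15}. Section \ref{reg} contains the proof of Theorem \ref{bounded}. Applying Sylow's congruence to a typical integer is an idea of Dornhoff \cite{Do} and of Erd\H os and P\'alfy \cite{EP}, who treated finite groups. In Section \ref{twists} we extend the construction of \cite{GN}, with a different proof of simplicity. Theorem \ref{main} is proved in Sections \ref{notfour} and \ref{even}.

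\section*{Conventions and Notation}

Dimensions of objects and of fusion categories are Frobenius--Perron dimensions. We write $d_X$ for the dimension of $X$, and $\FP$ for the character $X\mapsto d_X$. A fusion category is \emph{integral} if all $d_X$ are integers. We give it the spherical structure with positive dimensions \cite[8.23, 8.24]{ENO05}. The center of $\C$ is $\Z(\C)$, its twist is $\theta$, and $F:\Z(\C)\to\C$ is the forgetful functor. We use standard facts on modular categories from \cite[Chapter 8]{EGNO}. For the theorems of Mertens, Bombieri--Vinogradov and Linnik, see \cite{IK}.

A finite dimensional Hopf algebra $H$ is simple if and only if $H^*$ is. So if $\dim H$ is not prime, and $H$ or $H^*$ has a central group-like element $\neq 1$, then $H$ is not simple.

\section{Integral Fusion Categories}\label{prel}

In this section $\C$ is an integral fusion category of dimension $n$. Then $\Z=\Z(\C)$ is an integral modular category of dimension $n^2$, and the dimensions of its simple objects divide $n$.

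\subsection{Galois action}\label{galois}
For $U,V\in\Irr\Z$ let $S_{UV}$ be the trace of the double braiding. The maps $\chi_U(V)=S_{UV}/d_U$ are the distinct characters of the Grothendieck ring of $\Z$. Each $\chi_U(V)$ is an algebraic integer in a fixed cyclotomic field $\mathbb Q(\zeta_N)$, and all its conjugates have absolute value at most $d_V$. We have $\chi_U(V)=d_V$ if and only if $U$ and $V$ centralize each other.

The Galois group acts on $\Irr\Z$ by $\sigma\circ\chi_U=\chi_{\sigma U}$. Since $\sum_V|\chi_U(V)|^2=n^2/d_U^2$ is rational, $d_{\sigma U}=d_U$. The symmetry of $S$ then gives
\begin{equation}\label{gal}
\sigma(\chi_U(V))=\chi_{\sigma U}(V)=\chi_U(\sigma V).
\end{equation}
Hence $V\mapsto\sigma V$ is an automorphism of the Grothendieck ring.

Given a prime $p$, we may assume $N=p^jN'$ with $j\ge1$ and $p\nmid N'$. Let $\Delta$ be the Galois group of $\mathbb Q(\zeta_N)$ over $\mathbb Q(\zeta_{N'})$. A simple object is \emph{$p$-rational} if $\Delta$ fixes it. The next lemma uses the mean square method of Cassels \cite{Ca}.

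\begin{lemma}\label{orbit}
Let $p$ be odd. If $W\in\Irr\Z$ is not $p$-rational, then its $\Delta$-orbit has at least $(p-1)/(2d_W^2)$ elements.
\end{lemma}

\begin{proof}
Let $s$ be the size of the orbit. We may assume $s<p$. As $\Delta$ is cyclic of order $p^{j-1}(p-1)$, we have $p-1=sh$ for an integer $h$, and all $\chi_U(W)$ lie in $\mathbb Z[\zeta_{pN'}]$. Choose one of them, $b$, which is not fixed by $\Delta$, and write
$$b=\sum_{i=0}^{p-1}a_i\zeta_p^i,\qquad a_i\in\mathbb Z[\zeta_{N'}],\quad a_0=0.$$
The numbers $a_1,\dots,a_{p-1}$ are not all equal, and each value among them occurs at least $h$ times. So at least $h(p-1)/2$ terms on the right of
$$\sum_{r=1}^{p-1}\Bigl|\sum_ia_i\zeta_p^{ri}\Bigr|^2=\sum_{i<l}|a_i-a_l|^2$$
are nonzero. Average this identity over the complex embeddings of $\mathbb Q(\zeta_{N'})$. By the inequality of arithmetic and geometric means, each nonzero term has average at least $1$. Thus $(p-1)d_W^2\ge h(p-1)/2$.
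\end{proof}

\subsection{The class equation}\label{class}
Let $K$ be the Grothendieck ring of $\C$, and let $\tau(x)$ be the coefficient of $\one$ in $x\in K$. The form $\tau(xy)$ is symmetric and unimodular, and
$$\tau=\sum_E\operatorname{tr}_E/f_E .$$
Here $E$ runs over the irreducible representations of $K$ over $\overline{\mathbb Q}$, and the \emph{formal codegrees} $f_E$ are algebraic integers. The values of $\operatorname{tr}_E$ on $K$ are cyclotomic \cite[Corollary 8.53]{ENO05}.

For each $E$ there is a unique $Y_E\in\Irr\Z$ such that $F(V)$ acts on $E$ by the scalar $\chi_{Y_E}(V)$, for all $V\in\Z$. By \cite[Theorem 2.13]{O15}, the map $E\mapsto Y_E$ is a bijection onto the set of simple objects $Y$ such that $F(Y)$ contains $\one$, and
$$d_{Y_E}=n/f_E.$$
In particular $f_E$ is an integer dividing $n$. The objects $Y_E$ are the summands of the canonical Lagrangian algebra of $\Z$, so $\theta_{Y_E}=1$.

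\subsection{The core}\label{core}
Let $\mathcal E=\Rep G$ be a Tannakian subcategory of $\Z$. We use the following facts from \cite[Sections 4 and 5]{DGNO}. The de-equivariantization of $\Z$ by $\mathcal E$ is a faithfully graded, integral, braided $G$-crossed category $\G=\bigoplus_{g\in G}\G_g$. Its trivial component $\Z_0$ is modular, and each $\G_g$ has dimension $n_0^2$, where $n_0=n/|G|$ is an integer. The Tannakian subcategories of $\Z$ containing $\mathcal E$ correspond bijectively to the $G$-stable Tannakian subcategories of $\Z_0$. When $\mathcal E$ is maximal, $\Z_0$ is called the \emph{core} of $\Z$. Up to equivalence it does not depend on the choice of $\mathcal E$.

The category $\Z_0$ is Witt equivalent to $\Z$, hence $\Z_0\simeq\Z(\C_0)$ for some fusion category $\C_0$ \cite[Section 5]{DMNO}. This $\C_0$ is integral of dimension $n_0$. By \cite[Theorem 1.3]{ENO11}, $\C$ is Morita equivalent to a $G$-graded extension of $\C_0$. The core is trivial if and only if $\C$ is group-theoretical. This is the case when $n$ is a prime power \cite[Theorem 1.5]{DGNO07}.

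\section{Primes Dividing the Dimension Once}\label{once}

\subsection{The Sylow congruence}
We prove a more precise form of Theorem \ref{sylow}.

\begin{proposition}\label{precise}
Let $\C$ be integral of dimension $n$, and let $p$ divide $n$ exactly once. There are a divisor $e$ of $p-1$ and a simple object $Y\neq\one$ of $\Z(\C)$ such that:

(i) $F(Y)$ contains $\one$, $d_Y$ divides $n/p$, and $d_Y\equiv e\bmod p$;

(ii) $\chi_Y(V)\equiv d_V\bmod\p$, for all $V$ and all primes $\p$ above $p$;

(iii) if $e<p-1$, then $Y$ is not $p$-rational.
\end{proposition}

\begin{proof}
Fix an embedding $\overline{\mathbb Q}\subseteq\overline{\mathbb Q}_p$, and put $K_p=K\otimes\mathbb Z_p$ and $R=\sum_{X\in\Irr\C}d_XX$. Then $R/n$ is the central idempotent attached to $\FP$, and it does not lie in $K_p$.

Choose a primitive idempotent $u\in K_p$ with $\FP(u)=1$. The ring $\Lambda=uK_pu$ is local, contains $R$, and is self-dual for the form $\tau(xy)$. Let
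$$\Lambda'=(u-R/n)\Lambda\ne0,\qquad L=\Lambda'\otimes\mathbb Q_p,\qquad I=\ker(\FP|_\Lambda)=\Lambda\cap L.$$
The kernel of $\Lambda\to\Lambda'$ is $\mathbb Z_pR$, because $\one$ has coefficient $1$ in $R$. Therefore
$$\Lambda'/I\simeq\Lambda/(I+\mathbb Z_pR)\simeq\mathbb Z_p/n\mathbb Z_p=\mathbb F_p,$$
and $I$ is the radical of the local ring $\Lambda'$. For $x\in L$ we have $\tau(x\Lambda')=\tau(x\Lambda)$. Hence $I$ and $\Lambda'$ are dual lattices in $L$.

\begin{claim}
$L$ is a totally ramified field extension of $\mathbb Q_p$, with ring of integers $\Lambda'$.
\end{claim}

\begin{proof}
The finite right $\Lambda'$-module $p^{-1}\Lambda'/\Lambda'$ has a nonzero element killed by $I$. So there is $x\in L\setminus\Lambda'$ with $xI\subseteq\Lambda'$. If $xI\subseteq I$, then $\tau(xI)\subseteq\mathbb Z_p$, and $x\in\Lambda'$ by duality. Hence the right ideal $xI$ is all of $\Lambda'$. It follows that $x$ has an inverse $\pi$ and $I=\pi\Lambda'$. Now $\Lambda'=\mathbb Z_p+\pi\Lambda'$, and a power of $\pi$ lies in $p\Lambda'$, so $\Lambda'=\mathbb Z_p[\pi]$. Thus $\Lambda'$ is a discrete valuation ring with residue field $\mathbb F_p$.
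\end{proof}

Let $t=[L:\mathbb Q_p]$. The irreducible representations $E\ne\FP$ with $uE\neq0$ correspond to the $t$ embeddings of $L$, and they have $\dim uE=1$. They are Galois conjugate, so they have the same codegree $f$, and $\tau|_L=f^{-1}\operatorname{Tr}_{L/\mathbb Q_p}$.

Since $I$ is dual to $\Lambda'$, the different of $L$ has normalized valuation $t\,v_p(f)-1$. This is nonnegative, and $f$ divides $n$. So $v_p(f)=1$, the valuation is $t-1$, and $L$ is tamely ramified. Also $L$ is abelian over $\mathbb Q_p$, because it embeds in the field generated by the values of $\operatorname{tr}_E$. Therefore $t$ divides $p-1$.

Put $e=(p-1)/t$, and let $Y=Y_E$ for one of these $E$. Then $d_Y=n/f$ divides $n/p$. Since $\tau(u)=1/n+t/f$ lies in $\mathbb Z_p$, we have $1+td_Y\equiv0\bmod p$. This gives (i).

For $V\in\Z(\C)$, the element $u(F(V)-d_V)$ lies in $I$ and acts on $uE$ by $\chi_Y(V)-d_V$. This proves (ii) for one prime $\p$, and \eqref{gal} gives it for the others. Finally, the inertia group permutes the $t$ representations $E$ transitively, and the map $E\mapsto Y_E$ is injective and Galois equivariant. This gives (iii).
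\end{proof}

\subsection{Yetter--Drinfeld modules of dimension at most two}
Let $H$ be a semisimple Hopf algebra. Then $\Z(\Rep H)$ is the category of Yetter--Drinfeld modules, and $F$ forgets the coaction. An invertible object $V_{g,\eta}$ is given by group-like elements $g\in H$ and $\eta\in H^*$, and its twist is $\eta(g)^{\pm1}$. If one of $g,\eta$ is trivial, the other is central. Modules of dimension two over the double are also used to find normal Hopf subalgebras in \cite[Section 2.3]{N}.

\begin{proposition}\label{two}
Let $Y\ne\one$ be a simple object of $\Z(\Rep H)$ such that $d_Y\le2$ and $F(Y)$ contains $\one$. If neither $H$ nor $H^*$ has a nontrivial central group-like element, then $4$ divides $\dim H$.
\end{proposition}

\begin{proof}
By assumption, no invertible object other than $\one$ is mapped to $\one$ by $F$. So $d_Y=2$, and $F(Y\otimes Y^*)$ contains $\one$ at least twice. Hence $Y\otimes Y^*$ has a simple summand $W\ne\one$ such that $F(W)$ contains $\one$. We have $d_W\in\{2,3\}$ and $\theta_W=\theta_Y=1$.

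Suppose $d_W=3$. Then $\theta$ is trivial on $Y\otimes Y^*=\one\oplus W$. Thus $Y$ centralizes $Y^*$ and generates a Tannakian subcategory $\Rep\Gamma$. Since $W$ is irreducible, the image of $\Gamma$ in $PGL_2(k)$ is $\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$. So $4$ divides $|\Gamma|$, which divides $\dim H$ by \ref{core}.

Suppose $d_W=2$. Then $Y\otimes Y^*=\one\oplus D\oplus W$, where $D=V_{g,\eta}$ has order $2$ and $D\otimes Y\simeq Y$. We have $S_{YY^*}=3+\theta_D\ne0$. Replacing $Y$ by $D\otimes Y$ multiplies this entry by the double braiding of $D$ with $Y^*$. So $D$ centralizes $Y^*$, and hence $Y$. Then $\theta_Y=\theta_{D\otimes Y}=\theta_D\theta_Y$, that is, $\eta(g)=1$.

By assumption both $g$ and $\eta$ have order $2$. The coinvariants of the projection $H\to k^{\langle\eta\rangle}$ have dimension $(\dim H)/2$ and contain $g$. By the Nichols--Zoeller theorem \cite{NZ} they form a free $k\langle g\rangle$-module. Thus $(\dim H)/2$ is even.
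\end{proof}

\section{Regular Primes}\label{reg}

Let $\mu(n)$ be the largest exponent in the prime factorization of $n$. Let $n_{<p}$ be the largest divisor of $n$ whose prime factors are all less than $p$. We call a prime divisor $p$ of $n$ \emph{regular} for $n$ if $p^2\nmid n$ and

\smallskip
(R1) no divisor $d>p$ of $n_{<p}$ is congruent modulo $p$ to a divisor of $p-1$;

(R2) $2\gcd(n,p-1)^{2\mu(n)+6}<p-1$.

\subsection{Reduction of the core}

\begin{proposition}\label{corep}
Let $\C$ be integral of dimension $n$, and let the core of $\Z(\C)$ have dimension $n_0^2>1$. Then the largest prime factor $p$ of $n_0$ is not regular for $n$.
\end{proposition}

\begin{proof}
Suppose that $p$ is regular; then $p$ is odd. Keep the notation of \ref{core}. Thus $\Z_0=\Z(\C_0)$ has no nontrivial $G$-stable Tannakian subcategory. Apply Proposition \ref{precise} to $\C_0$, to obtain $Y\in\Z_0$ and $e$. Since $d_Y$ divides $n_{<p}$, (R1) gives $d_Y=e$. So $e$ divides $\gcd(n,p-1)$ and, with $\mu=\mu(n)$,
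\begin{equation}\label{small}
2e^{2\mu+6}<p-1 .
\end{equation}

\noindent{\bf Case I.} $e>1$.

Let $\mathcal Y$ be the set of simple objects of $\Z_0$ which have dimension $e$ and satisfy Proposition \ref{precise} (ii). It is $G$-stable, and so is the fusion subcategory $\mathcal D$ that it generates. The simple objects of trivial twist in the M\"uger center of $\mathcal D$ span a $G$-stable Tannakian subcategory, which must be trivial. Hence any simple object $\ne\one$ of that center is invertible with twist $-1$.

\begin{claim}\label{irr}
No simple summand $W\ne\one$ of $Y\otimes Y^*$ is $p$-rational.
\end{claim}

\begin{proof}
Suppose that $W$ is $p$-rational, and let $Y'\in\mathcal Y$. Since $d_W<e^2<p$,
$$\chi_W(Y')=e\,\chi_{Y'}(W)/d_W\equiv e\mod\p$$
for all $\p$ above $p$. This number lies in $\mathbb Q(\zeta_{N'})$, where $p$ is unramified. So $(\chi_W(Y')-e)/p$ is an algebraic integer. Its conjugates have absolute value at most $2e/p<1$, so it is zero.

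Thus $W$ centralizes $\mathcal D$, and it is invertible with $\theta_W=-1$. But then $W\otimes Y\simeq Y$ and $\theta_{W\otimes Y}=-\theta_Y$, which is absurd.
\end{proof}

Let $X$ be a simple object of $\Z_0$ with $d_X\le e^\mu$, and let $\sigma\in\Delta$. The object $X\otimes\sigma Y$ is simple unless $\sigma W=W'$ for some simple summands $W\ne\one$ of $Y\otimes Y^*$ and $W'$ of $X^*\otimes X$. There are at most $e^2d_X^2$ such pairs $(W,W')$. By Claim \ref{irr} and Lemma \ref{orbit}, each pair excludes a proportion at most $2e^4/(p-1)$ of $\Delta$. So \eqref{small} shows that $X\otimes\sigma Y$ is simple for some $\sigma$.

Starting from $X=Y$, we obtain in this way a simple object of dimension $e^{\mu+1}$. This is impossible, because $e^{\mu+1}$ does not divide $n$.

\smallskip
\noindent{\bf Case II.} $e=1$.

Now $Y$ is invertible with $\theta_Y=1$. It is not $p$-rational, so its order is divisible by $p$. Let $P$ be the Sylow $p$-subgroup of the group of invertible objects of $\Z_0$, with the quadratic form $\theta$. It has order $p$ or $p^2$ and contains an isotropic subgroup of order $p$, but no nontrivial $G$-stable isotropic subgroup. Hence $P$ is a hyperbolic plane over $\mathbb F_p$, and some $g\in G$ exchanges its two isotropic lines. Then $g$ acts on $P$ as a reflection, with anisotropic eigenlines $P^+$ and $P^-$ for the eigenvalues $1$ and $-1$. Since $P$ is non-degenerate, it spans a Deligne factor of $\Z_0$, so it acts freely on $\Irr\Z_0$.

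Let $X\in\Irr\G_g$. For $a\in P$, the crossed braiding gives isomorphisms
\begin{equation}\label{cross}
a\otimes X\to X\otimes a\to g(a)\otimes X .
\end{equation}
Hence $P^-$ fixes $X$, and therefore it fixes $X\otimes X^*\in\Z_0$. So $p$ divides $d_X^2$. As $\G$ is integral, $p^2$ divides $d_X^2$.

Now let $a\ne\one$ be in $P^+$, and fix an isomorphism $g(a)\simeq a$. Then \eqref{cross} becomes a nonzero scalar $m(X)$. The hexagon axioms give $m(a\otimes X)=\theta_a^2\,m(X)$, and $\theta_a^2\ne1$. So $P^+$ acts freely on $\Irr\G_g$.

It follows that $p^3$ divides $\sum_{X\in\Irr\G_g}d_X^2=n_0^2$. This contradiction completes the proof.
\end{proof}

\subsection{Main result}

\begin{lemma}\label{count}
For every $M\ge1$ there is $\delta>0$ such that, for $y\ge11$, the number of $n\le x$ with $\mu(n)\le M$ having a non-regular prime factor $p>y$ is $O_M(xy^{-\delta})$.
\end{lemma}

\begin{proof}
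At most $x/(y-1)$ integers $n\leq x$ are divisible by some $p^2$ with $p>y$. Let $\nu(p)$ be the number of divisors of $p-1$; it is $O_\varepsilon(p^\varepsilon)$ for all $\varepsilon>0$.

If (R1) fails at $p$, then $pd$ divides $n$, where $d>p$ has only prime factors less than $p$ and lies in one of $\nu(p)$ classes modulo $p$. Put $D=\exp(\log^2p)$. The sum of $1/d$ over such $d\le D$ is $O(\nu(p)\log^2p/p)$. With $s=1/\log p$, the sum over such $d>D$ is at most
$$D^{-s}\prod_{q<p}(1-q^{s-1})^{-1}=O(\log p/p).$$
So (R1) fails at $p$ for $O(xp^{-3/2})$ integers $n\le x$.

If (R2) fails at $p$, then $pd$ divides $n$ for a divisor $d$ of $p-1$ with $d\geq((p-1)/2)^{1/(2M+6)}$. This happens for $O(x\nu(p)p^{-1-1/(2M+6)})$ integers $n\leq x$. Summing over $p>y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Choose $M$ with $\sum_qq^{-M-1}<\varepsilon/2$, and then take $y$ large. By Lemma \ref{count}, a set of $n$ of lower density at least $1-\varepsilon$ has $\mu(n)\le M$ and has all its prime factors $p>y$ regular. For such $n$, Proposition \ref{corep} shows that $n_0$ divides $B=\prod_{q\le y}q^M$. The theorem follows from \ref{core}.
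\end{proof}

\section{Simple Cocycle Twists}\label{twists}

Let $A\neq1$ be a finite abelian group with a non-degenerate alternating bicharacter $\beta$. Let $v_1,\dots,v_s$ be nontrivial elements of $A$. Let $p_1,\dots,p_s$ be primes, not necessarily distinct, such that the order of $v_i$ divides $p_i-1$. Let $A$ act on $N_i=\mathbb Z/p_i$ through a homomorphism $A\to\mathbb F_{p_i}^\times$ with kernel $v_i^\perp$, and put
$$G=(N_1\times\dots\times N_s)\rtimes A .$$
A $2$-cocycle on $\widehat A$ is the same as a twist $J\in kA\otimes kA$. We choose it so that
$$J_{21}J^{-1}=\mathcal R:=\frac1{|A|}\sum_{a,b\in A}\beta(a,b)\,a\otimes b .$$
This is possible because $\mathcal R$, as a function on $\widehat A\times\widehat A$, is an alternating bicharacter. Let $H=(kG)^J$ be the algebra $kG$ with comultiplication $h\mapsto J^{-1}\Delta_G(h)J$, where $\Delta_G$ is that of $kG$.

\begin{proposition}\label{simple}
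Suppose that $v_1,\dots,v_r$ generate $A$ for some $r\le s$, and that the graph on $\{1,\dots,r\}$ joining $i$ and $j$ when $\beta(v_i,v_j)\ne1$ is connected. Then $H$ is simple. In particular $|A|\,p_1\cdots p_s\in\Sd$.
\end{proposition}

The case $A=(\mathbb Z/q)^2$, $s=2$, with $q$ prime, is due to Galindo and Natale \cite{GN}.

\begin{proof}
Let $K\subseteq H$ be a normal Hopf subalgebra, with normalized integral $t$. Twisting does not change the biideals. So $HK^+$ is the kernel of $kG\to k(G/M)$ for a normal subgroup $M$, and $\dim K=|M|$. Write $t_M=|M|^{-1}\sum_{m\in M}m$. Both $1-t$ and $1-t_M$ are the unit of the ideal $HK^+=K^+H$, so $t=t_M$. Since $K$ is semisimple, $t$ is cocommutative. This means that $\mathcal R$ commutes with $\Delta_G(t_M)$.

Put $B=A\cap M$. For $a,b\in A$ and $z\in B$ we have
$$\beta(az^{-1},bz^{-1})=\beta(a,b)\beta(a^{-1}b,z).$$
Summing over $z$, we see that $\mathcal R\Delta_G(t_M)$ and $\Delta_G(t_M)\mathcal R$ have supports
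$$\{(am,bm)\}\quad\text{and}\quad\{(ma,mb)\},\qquad m\in M,\ a,b\in A,\ ab^{-1}\in B^\perp,$$
respectively. The map $(x,y)\mapsto xy^{-1}$ sends the first set onto $B^\perp$, and the second onto $\bigcup_mmB^\perp m^{-1}$. Therefore $M$ normalizes $B^\perp$.

Suppose $v_i\notin B^\perp$. Then $B$ acts nontrivially on $N_i$, so $N_i=[N_i,B]\subseteq M$. Hence $[N_i,B^\perp]\subseteq N_i\cap A=1$, and $v_i\in B$. Thus each $v_i$ lies in $B$ or in $B^\perp$. If $v_i\in B$ and $\beta(v_i,v_j)\neq1$, it follows that $v_j\in B$. By connectedness, $v_1,\dots,v_r$ all lie in $B$ or all lie in $B^\perp$.

In the first case $B=A$. Then $M$ contains every $N_i$, and $M=G$. In the second case $B=1$, and $M$ normalizes $A$. Since $A$ acts nontrivially on each $N_i$, it is its own normalizer. So $M=B=1$.
\end{proof}

\section{Dimensions Not Divisible by $4$}\label{notfour}

In this section we prove Theorem \ref{main} (i). Let $x$ be large, and put $\lambda=\log\log x$ and $T=\exp(\lambda^3)$. For odd square-free $h$ let
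$$\rho(h)=\prod_{q\mid h}\Bigl(1-\frac1{q-1}\Bigr).$$
If $h$ is the product of the odd primes up to $y$, then $\rho(h)\sim c/\log y$ by Mertens' theorem.

\begin{lemma}\label{primes}
Uniformly for odd square-free $h\le T^{1/3}$ and $\sqrt x\le X\le x$,
$$\sum_{p\le X,\ \gcd(p-1,h)=1}\frac1p=\rho(h)\lambda+O(\log\lambda).$$
\end{lemma}

\begin{proof}
The primes $p\le T$ contribute $O(\log\lambda)$. Let $t\ge T$. By inclusion and exclusion over the divisors of $h$ and the Bombieri--Vinogradov theorem, the number of $p\le t$ with $\gcd(p-1,h)=1$ is $\rho(h)\operatorname{li}(t)+O(t/\log^2t)$. Now use partial summation.
\end{proof}

\subsection{Upper bound}
Put $z=(\log x)^4$. We first discard the integers $n\le x$ of the following kinds:

(a) $n$ is prime, or is divisible by the square of an integer greater than $z$;

(b) $n$ has more than $10\lambda$ distinct prime factors;

(c) $n$ is divisible by $pd$, where $p>z$ is prime and $d>p$ is congruent modulo $p$ to a divisor of $p-1$;

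(d) $n$ is divisible by $pq$, where $p,q$ are primes, $q>z$ and $p\equiv1\bmod q$.

Each kind comprises $O(x/\log x)$ integers, which is negligible. This is clear for (a). For (b), each such $n$ has at least $2^{10\lambda}$ divisors, while the integers up to $x$ have $O(x\log x)$ divisors in total. Since $p-1$ has at most $2\sqrt p$ divisors, the numbers in (c) and (d) are at most
$$x\sum_{p>z}\frac{2\sqrt p\,(1+\log x)}{p^2}\qquad\text{and}\qquad x\sum_{q>z}\frac{1+\log x}{q^2}.$$

Let $n\in\Sd$ be one of the remaining integers, with $4\nmid n$. Write $n=wm$, where the prime factors of $w$ are at most $z$ and those of $m$ are greater than $z$. By (a) and (b), $w\le z^{30\lambda}\le T^{1/3}$. Let $h$ be the product of the odd primes dividing $w$. It has at most $10\lambda$ prime factors, so $\rho(h)\ge(c+o(1))/\log\lambda$.

\begin{claim}
Every prime factor $p$ of $m$ satisfies $\gcd(p-1,h)>1$.
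\end{claim}

\begin{proof}
Let $H$ be simple of dimension $n$. By (a), Theorem \ref{sylow} applies to $\Rep H$ and $p$. By (c), the object $Y$ that it provides has $d_Y=e$, a common divisor of $n$ and $p-1$. By Proposition \ref{two}, $e>2$. As $4\nmid e$, there is an odd prime $q$ dividing $e$. By (d), $q\le z$, so $q$ divides $h$.
\end{proof}

For any set $Q$ of primes at most $X$, the number of integers up to $X$ with no prime factor in $Q$ is $O(X\prod_{p\in Q}(1-1/p))$ \cite[Theorem 2.2]{HR}. With Lemma \ref{primes}, this shows that for each $w$ there are at most
$$\frac xw\exp\bigl(-(c+o(1))\lambda/\log\lambda\bigr)$$
values of $m$. The sum of $1/w$ over all $w$ is $O(\log z)=O(\lambda)$. This proves the upper bound.

\subsection{Lower bound}
Let $h$ be the product of the odd primes up to $y=\lambda/(\log\lambda)^2$. Then $\log h=O(y)$ and $\rho(h)\sim c/\log\lambda$. By Linnik's theorem there is a prime $p_0\equiv1\bmod h$ with $\log p_0=O(y)$. Let $\mathcal M$ be the set of integers all of whose prime factors $p$ satisfy $\gcd(p-1,h)>1$.

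Apply Proposition \ref{simple} with $A=(\mathbb Z/h)^2$, with $v_1,v_2$ a symplectic basis, and with $p_1=p_2=p_0$. For each prime factor $p$ of $m\in\mathcal M$, counted with multiplicity, add an element $v_i$ of order $\gcd(p-1,h)$. We find that the odd number $h^2p_0^2m$ lies in $\Sd$.

It remains to count the elements of $\mathcal M$ up to $X=x/(hp_0)^2=x\,e^{-O(y)}$. Every positive integer is the product of an element of $\mathcal M$ and an integer with no prime factor in $\mathcal M$. Hence, by Lemma \ref{primes},
$$\sum_{\substack{m'\in\mathcal M\\ m'\le X^{1/3}}}\frac1{m'}\ \ge\ \frac{\log X}3\prod_{\substack{p\le X\\ p\notin\mathcal M}}\Bigl(1-\frac1p\Bigr)=(\log X)\exp\bigl(-(c+o(1))\lambda/\log\lambda\bigr).$$
For each such $m'$, there are $\gg X/(m'\log X)$ primes $p\equiv1\bmod3$ with $\sqrt X<p\le X/m'$. The products $m'p$ are distinct elements of $\mathcal M$. So at least
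$$x\exp\bigl(-(c+o(1))\lambda/\log\lambda\bigr)$$
odd integers up to $x$ lie in $\Sd$. This proves Theorem \ref{main} (i). \qed

\section{Dimension $2^am$}\label{even}

\subsection{Reduction to groups}
In this subsection $n=2^am$, where $a\geq1$, and every prime factor of $m$ is regular for $n$ and greater than $4^a$.

Every group of order dividing $n$ has a normal $2$-complement. Indeed, if the largest prime $p$ dividing its order is odd, then (R1) and Sylow's theorem show that its Sylow $p$-subgroup is normal, and we pass to the quotient.

\begin{lemma}\label{gt}
Every integral fusion category $\C$ of dimension $n$ is group-theoretical.
\end{lemma}

\begin{proof}
Keep the notation of \ref{core}, and suppose that the core $\Z_0$ is nontrivial. By Proposition \ref{corep}, $n_0$ is a power of $2$. Write $G=O\rtimes P$, where $P$ is a Sylow $2$-subgroup. The primes dividing $|O|$ exceed $4^a\ge|\Irr\Z_0|$, so $O$ acts trivially on $\Irr\Z_0$.

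Let $\Z_1$ be the $P$-equivariantization of $\bigoplus_{g\in P}\G_g$. It is an integral modular category of dimension $4^a$, Witt equivalent to $\Z_0$. So it is the center of an integral fusion category of dimension $2^a$, and its core is trivial. Hence $\Rep P$ is not a maximal Tannakian subcategory of $\Z_1$. Thus $\Z_0$ has a nontrivial $P$-stable Tannakian subcategory. This subcategory is $G$-stable, which is a contradiction.
\end{proof}

\begin{proposition}\label{parity}
Suppose in addition that $a$ is odd, and let $H$ be a semisimple Hopf algebra of dimension $n$. Then $H$ or $H^*$ has a central group-like element of order $2$.
\end{proposition}

\begin{proof}
By Lemma \ref{gt} and Ostrik's classification \cite{O03}, there are a group $G$ of order $n$, a $3$-cocycle $\omega$, and subgroups $\Gamma_1,\Gamma_2$ with the following properties. Up to reversing the tensor product, $\Rep H$ and $\Rep H^*$ are the categories of bimodules in $\operatorname{Vec}_G^\omega$ over twisted group algebras of $\Gamma_1$ and $\Gamma_2$, respectively. Moreover $G=\Gamma_1\Gamma_2$, and $\Gamma_1\cap\Gamma_2$ carries a non-degenerate $2$-cocycle, so that its order is a square.

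We have $|\Gamma_1||\Gamma_2|=n\,|\Gamma_1\cap\Gamma_2|$, in which the exponent of $2$ is odd. Hence some $\Gamma_i$ has even index. Its image in the quotient of $G$ by the normal $2$-complement is then a proper subgroup. So $\Gamma_i$ lies in a subgroup $G'$ of index $2$. The supports of the bimodules define a faithful grading of $\Rep H$ or $\Rep H^*$ by $G/G'$. The sign of this grading is a tensor automorphism of the identity functor of order $2$, that is, a central group-like element of order $2$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) was proved in Section \ref{notfour}.

(ii) Let $A=(\mathbb Z/2)^a$ with basis $v_1,\dots,v_a$, and let $\beta(v_i,v_j)=-1$ exactly when $|i-j|=1$. This form is non-degenerate because $a$ is even. Write $m=p_1\cdots p_s$ with $s\ge a$, and put $v_i=v_1$ for $i>a$. Proposition \ref{simple} gives $2^am\in\Sd$.

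(iii) Let $y>\max(4^a,11)$. The integers $n=2^am$ such that $m$ has no prime factor $\le y$ have density $\gg_a1/\log y$. Those with $m$ not square-free have upper density $O(1/y)$, and the others have $\mu(n)=a$. By Lemma \ref{count}, outside a set of upper density $O_a(y^{-\delta})$, all prime factors of $m$ are regular. For these $n$, apart from $n=2$, Proposition \ref{parity} gives $n\notin\Sd$. This proves (iii).

For fixed $a$, almost all odd $m$ have at least $a$ prime factors. So by (ii) the lower density of $\Sd$ is at least
$$\sum_{j\ge1}2^{-2j-1}=\frac16 .$$
By (i), the elements of $\Sd$ not divisible by $4$ have density zero. By (iii) with $a=3$, $\Sd$ misses a set of multiples of $4$ of positive lower density. Hence the upper density of $\Sd$ is less than $1/4$.
\end{proof}

\end{document}
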